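\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\gf}{{\rm GF}}
\newcommand{\ord}{{\rm ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\title{Sparse Linear Recurrences with Nearly Exponential Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear feedback shift register is cheap to build when its characteristic
polynomial has few terms. Golomb conjectured that a bounded number of terms
allows the maximum period $2^r-1$ for infinitely many lengths $r$. In this
paper it is proved that a bounded number of terms allows a nearly exponential
period, over every finite field. For every large $r$, an explicit polynomial
with six terms and degree at most $r$ is shown to have period
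$\exp(r^{1-o(1)})$. For infinitely many $r$, an explicit polynomial with at
most twelve terms and degree $r$ is shown to have period at least
$\exp(r/(\log r)^7)$. Both polynomials have an irreducible factor of degree
$r^{1-o(1)}$. The results are unconditional. They do not prove Golomb's
conjecture itself. Three open problems are also stated.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let
$$
F(x)=x^r+a_{r-1}x^{r-1}+\cdots+a_1x+a_0 \in \gf(p)[x], \qquad a_0 \neq 0.
$$
The {\em linear feedback shift register} (LFSR) with characteristic polynomial
$F(x)$ has length $r$ and generates the sequences $(u_i)_{i \ge 0}$ with
$$
u_{i+r}+a_{r-1}u_{i+r-1}+\cdots+a_0u_i=0 \quad \mbox{for all } i \ge 0.
$$
The largest least period of such a sequence is called the {\em period} of
$F(x)$. It is at most $p^r-1$, and $F(x)$ is called {\em primitive} when
equality holds. The {\em weight} of $F(x)$ is the number of its nonzero terms.

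Shift registers are used in pseudorandom number generators, stream ciphers,
spread-spectrum systems and encoders for cyclic codes. A binary register whose
polynomial has weight $w$ needs $w-2$ exclusive-or gates, whatever its length.
One therefore wants a small weight and a long period at the same time.

Computer searches suggest that the two demands are compatible. Golomb
conjectured that there are infinitely many binary primitive trinomials, and in
particular infinitely many binary primitive polynomials of bounded weight
\cite{Golomb07} (see also \cite{Cohen}). Brent and Zimmermann \cite{BZ} found
trinomials of very large degree that have a primitive factor of almost the same
degree. Much less has been proved. Shparlinski \cite{Shp} obtained binary
primitive polynomials of degree $r$ and weight at most $r/4+o(r)$. Nguyen
\cite{Nguyen} showed that the period of $x^r+x+1$ over $\gf(2)$ is at least
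$r^2-r+1$, and that this value is attained infinitely often. Field elements of
provably large order were constructed in \cite{GS,Cheng,CGW}, but the aim there
was not to make them roots of sparse polynomials over the prime field. The
elements of Cheng \cite{Cheng} do lead to polynomials of weight four and period
$\exp(\Omega(\sqrt r))$, as explained in Example \ref{ex-four}. We know of no
larger lower bound in the literature for bounded weight over a fixed field.

Let $T_p(r,w)$ denote the largest period of a polynomial over $\gf(p)$ of
degree at most $r$ and weight at most $w$. Golomb's conjecture would imply that
\begin{equation}\label{eqn-exponent}
\limsup_{r \to \infty} \frac{\log\log T_p(r,w)}{\log r}=1
\end{equation}
for $p=2$ and some fixed $w$. The question considered here is whether
(\ref{eqn-exponent}) is true.

In this paper the question is answered affirmatively for every prime $p$ and
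every $w \ge 6$, with a limit in place of the upper limit. More precisely, we
prove that there is a constant $C=C(p)$ such that
\begin{align*}
\log T_p(r,6) &\ge r\exp\left(-C(\log r)^{2/3}\right)
   && \mbox{for all large } r,\\
\log T_p(r,12) &\ge r\exp\left(-C\sqrt{\log r \log\log r}\right)
   && \mbox{for all large } r,\\
\log T_p(r,12) &\ge r/(\log r)^7
   && \mbox{for infinitely many } r.
\end{align*}
These are Corollaries \ref{cor-six} and \ref{cor-twelve} and Theorem
\ref{thm-twelve}. They should be compared with the trivial upper bound
$\log T_p(r,w)<r\log p$. The period of a polynomial does not change when the
field is enlarged, so the same bounds hold over every finite field of
characteristic $p$. Our polynomials are reducible, and Golomb's conjecture
remains open.

The construction has two steps. We first find a sparse polynomial $f(y)$ of
small degree that vanishes on a whole line in a large field $\gf(Q)$. One of
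its roots then has order close to $Q$. We next substitute $(x^Q-1)/x$ for $y$.
The result is still sparse, and one of its roots has order exponential in the
order of the first root. Each step uses a known tool, namely Katz's estimate
for character sums \cite{Katz} and Cheng's count of products of conjugates
\cite{Cheng}. What is new here is the way they are combined so that the weight
stays bounded and almost none of the degree is wasted.

\section{Preliminaries}

This section collects the facts on periods and on multiplicative characters
that the constructions require.

\subsection{Notation}

The following conventions are in force in all sections.
\begin{itemize}
\item $p$ is a fixed prime. All fields are subfields of one algebraic closure
      of $\gf(p)$.
\item $d$, $E$, $S$ and $Q$ are powers of $p$ greater than $1$.
\item $\ord(\alpha)$ is the multiplicative order of a nonzero field element
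      $\alpha$.
\item $\log$ is the natural logarithm, and $\ell$ always denotes a prime.
\item Implied constants, and the meaning of ``large'', depend at most on $p$.
\end{itemize}

\subsection{The period of a polynomial}

Let $F(x) \in \gf(p)[x]$ be monic with $F(0)\ne 0$. The period of $F(x)$ equals
the least positive integer $e$ such that $F(x)$ divides $x^e-1$
\cite[Chapters 3 and 8]{LN}. Hence $\ord(\alpha)$ divides the period of $F(x)$
for every root $\alpha$ of $F(x)$. To bound the period from below, it is enough
to find one root of large order.

\subsection{Elements of large order on a line}

Let $N \ge 2$ and $Q=S^N$. By a {\em generating line} of $\gf(Q)$ over
$\gf(S)$ we mean a set
\begin{equation}\label{eqn-line}
\{\mu(\delta+\lambda): \lambda \in \gf(S)\},
\end{equation}
where $\mu \in \gf(Q)^*$ and $\delta$ has degree $N$ over $\gf(S)$. Such a line
has $S$ elements, and all of them are nonzero.

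The next lemma is a theorem of Katz \cite{Katz}.

\begin{lemma}\label{lem-Katz}
Let $\delta$ have degree $N \ge 2$ over $\gf(S)$, and let $\chi$ be a
nontrivial multiplicative character of $\gf(S^N)$. Then
$$
\Bigl|\sum_{\lambda \in \gf(S)} \chi(\delta+\lambda)\Bigr| \le (N-1)\sqrt{S}.
$$
\end{lemma}

The use of character sums to find primitive elements on a line goes back to
Davenport \cite{Davenport}. We need only an element of nearly maximal order,
and for this an averaging argument suffices.

\begin{lemma}\label{lem-line}
There is an absolute constant $c_0>0$ with the following property. Let
$N \ge 2$ and $Q=S^N$, and assume that
\begin{equation}\label{eqn-size}
\sqrt{S} \ge N\log Q.
\end{equation}
Then every generating line of $\gf(Q)$ over $\gf(S)$ contains an element
$\beta$ with $\ord(\beta) \ge c_0Q/\log Q$.
\end{lemma}

\begin{proof}
Let $L$ be the line (\ref{eqn-line}). For $\beta \in L$ put
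$I(\beta)=(Q-1)/\ord(\beta)$. A divisor $k$ of $Q-1$ divides $I(\beta)$ if and
only if $\beta$ is a $k$th power in $\gf(Q)^*$. By Lemma \ref{lem-Katz}, the
number of $\beta \in L$ with this property is
$$
\frac{1}{k}\sum_{\chi^k=1}\chi(\mu)\sum_{\lambda \in \gf(S)}\chi(\delta+\lambda)
\le \frac{S}{k}+N\sqrt{S}.
$$
Now $\log I(\beta)$ is the sum of $\log \ell$ over all prime powers $\ell^j$,
$j \ge 1$, that divide $I(\beta)$. Therefore
$$
\frac{1}{S}\sum_{\beta \in L}\log I(\beta)
\le \sum_{\ell^j \mid Q-1}\left(\frac{1}{\ell^j}+\frac{N}{\sqrt S}\right)\log \ell
\le \sum_{\ell \mid Q-1}\frac{\log \ell}{\ell-1}+\frac{N\log Q}{\sqrt S}.
$$
The last term is at most $1$ by (\ref{eqn-size}). In the sum before it, the
primes $\ell>1+\log Q$ contribute at most
$$
\frac{1}{\log Q}\sum_{\ell \mid Q-1}\log \ell \le 1.
$$
By Mertens' theorem, the primes $\ell \le 1+\log Q$ contribute at most
$\log\log Q+c_1$, where $c_1$ is absolute. So some $\beta \in L$ satisfies
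$I(\beta) \le e^{c_1+2}\log Q$, and the lemma follows.
\end{proof}

\section{Long periods from the substitution $y=(x^Q-1)/x$}

Given a monic polynomial $f(y)=\sum_{i=0}^{D}a_iy^i \in \gf(p)[y]$ of degree
$D \ge 1$, we define
\begin{equation}\label{eqn-subst}
f_Q(x)=x^Df\left(\frac{x^Q-1}{x}\right)=\sum_{i=0}^{D}a_ix^{D-i}(x^Q-1)^i.
\end{equation}
The polynomial $f_Q(x)$ is monic of degree $QD$, and its constant term is
$(-1)^D \ne 0$. If $i$ is a sum of $k$ powers of $p$, then $(x^Q-1)^i$ is a
product of $k$ binomials. Thus $f_Q(x)$ is sparse whenever $f(y)$ is sparse and
each exponent of $f(y)$ has a small digit sum in base $p$.

If $f(\beta)=0$, then every root of $x^Q-\beta x-1$ is a root of $f_Q(x)$. We
describe these roots first.

\subsection{The roots of $x^Q-\beta x-1$}

The second part of the following lemma is a simple form of Cheng's bound for
Kummer extensions \cite{Cheng}. The idea of counting products of conjugates
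appears earlier in \cite{GS} and \cite{AKS}. A proof is included for
completeness.

\begin{lemma}\label{lem-Kummer}
Let $\beta \in \gf(Q)^*$ have order $b \ge 2$. Put $c=1/(\beta-1)$, and choose
$\gamma$ with $\gamma^{Q-1}=\beta$.
\begin{enumerate}
\item The element $\gamma$ has degree $b$ over $\gf(Q)$. The roots of
      $x^Q-\beta x-1$ are the elements $\lambda\gamma-c$ with
      $\lambda \in \gf(Q)$, and they form a generating line of $\gf(Q^b)$ over
      $\gf(Q)$.
\item The root $\alpha=\gamma-c$ has degree $b$ over $\gf(Q)$, and
      $\ord(\alpha) \ge 2^b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma^Q=\beta\gamma$ and $\beta^Q=\beta$, we have
$\gamma^{Q^i}=\beta^i\gamma$ for all $i \ge 0$. So $\gamma$ has exactly $b$
conjugates over $\gf(Q)$. For $\lambda \in \gf(Q)$, the identity
$\beta c-1=c$ gives
$$
(\lambda\gamma-c)^Q=\lambda\beta\gamma-c=\beta(\lambda\gamma-c)+1.
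$$
This accounts for all $Q$ roots. They form the line (\ref{eqn-line}) with
$\mu=\gamma$ and $\delta=-c/\gamma$, and this $\delta$ has degree $b$. The first
part is proved.

The element $\alpha$ has the same degree as $\gamma$, and
$\alpha^{Q^i}=\beta^i\gamma-c$. For a proper subset $J$ of
$\{0,1,\ldots,b-1\}$, let
$$
P_J(x)=\prod_{i \in J}(\beta^ix-c) \in \gf(Q)[x].
$$
Then $P_J(\gamma)$ is a power of $\alpha$. The set of roots of $P_J(x)$ is
$\{c\beta^{-i}: i \in J\}$, and it determines $J$. Hence the $2^b-1$
polynomials $P_J(x)$ are distinct. Their degrees are less than $b$, so they take
distinct values at $\gamma$. Thus $\alpha$ has at least $2^b-1$ distinct powers.
\end{proof}

Equations that express $x^Q$ as a rational function of small degree are also
central to Joux's algorithm for discrete logarithms \cite{Joux} and to the
search for primitive elements in \cite{HN}.

\subsection{A lower bound on the period of $f_Q(x)$}

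Both constructions of this paper rest on the next theorem.

\begin{theorem}\label{thm-main}
Let $N \ge 2$, and let $Q=S^N$ be large and satisfy (\ref{eqn-size}). Let
$f(y) \in \gf(p)[y]$ be a monic polynomial that vanishes on a generating line
of $\gf(Q)$ over $\gf(S)$. Then $f_Q(x)$ has an irreducible factor over $\gf(p)$
of degree at least $c_0Q/\log Q$, and the period of $f_Q(x)$ is at least
$$
\exp\left(\frac{c_0Q}{2\log Q}\right).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem-line}, $f(y)$ has a root $\beta \in \gf(Q)^*$ of order
$b \ge c_0Q/\log Q$. As $Q$ is large, $b \ge 2$. Let $\alpha$ be the element of
Lemma \ref{lem-Kummer}. Then $\alpha \ne 0$ and $(\alpha^Q-1)/\alpha=\beta$, so
$f_Q(\alpha)=0$. The minimal polynomial of $\alpha$ over $\gf(p)$ divides
$f_Q(x)$ and has degree at least $b$. Finally,
$\ord(\alpha) \ge 2^b-1 \ge e^{b/2}$.
\end{proof}

\begin{example}
Let $p=2$, $Q=4$ and $f(y)=y^2+y+1$. The roots of $f(y)$ have order $b=3$, and
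$$
f_4(x)=x^8+x^5+x^2+x+1=(x^2+x+1)(x^6+x^5+1).
$$
Lemma \ref{lem-Kummer} guarantees a root of order at least $7$. The second
factor is in fact primitive, and the period is $63$.
\end{example}

\begin{example}\label{ex-four}
Let $Q \ge 3$ and $f(y)=y^Q-y$. Then
$$
f_Q(x)=x^{Q^2}-x^{2Q-1}+x^{Q-1}-1
$$
has degree $r=Q^2$. Taking for $\beta$ a generator of $\gf(Q)^*$, we see from
Lemma \ref{lem-Kummer} that its period is at least $2^{\sqrt r-1}-1$.
\end{example}

The square root in Example \ref{ex-four} appears because $f(y)$ has degree $Q$.
In the next two sections we find sparse polynomials of degree $Q^{o(1)}$ to
which Theorem \ref{thm-main} applies.

\section{Recurrences with six terms from linearized trinomials}

In this section we put
$$
N=d^2+d+1, \qquad Q=S^N, \qquad D=S^{d+1},
$$
and take
\begin{equation}\label{eqn-fsix}
f(y)=y^{D}+y^S+y.
\end{equation}
This is the linearized polynomial associated with $m(t)=t^{d+1}+t+1$ in the
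sense of Ore \cite{Ore}. Two lemmas are needed to show that it vanishes on a
generating line. The first is classical: it says that the roots of $m(t)$ form
a Singer difference set \cite{Singer}.

\begin{lemma}\label{lem-Singer}
The polynomial $m(t) \in \gf(p)[t]$ has no repeated roots and divides $t^N-1$.
Every $N$th root of unity other than $1$ is a quotient of two roots of $m(t)$.
\end{lemma}

\begin{proof}
Since $p$ divides $d$, we have $m(t)-tm'(t)=1$. So $m(t)$ has $d+1$ distinct
roots. Let $\theta$ be one of them. Then $\theta \ne 0,-1$, and
$$
\theta^d=-\frac{\theta+1}{\theta}, \qquad
\theta^{d^2}=-\frac{\theta^d+1}{\theta^d}=-\frac{1}{\theta+1}.
$$
Hence $\theta^N=\theta\cdot\theta^d\cdot\theta^{d^2}=1$.

Suppose that $\theta$ and $\rho\theta$ are both roots, with $\rho \ne 1$.
Putting $\theta^{d+1}=-\theta-1$ into $m(\rho\theta)=0$, we get
$$
(\rho-\rho^{d+1})\theta=\rho^{d+1}-1.
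$$
If $\rho^{d+1}=\rho$, this equation gives $\rho=1$, which is excluded. So
$\rho$ determines $\theta$. The $d(d+1)=N-1$ ordered pairs of distinct roots
therefore have distinct quotients. Each quotient is an $N$th root of unity
other than $1$, so all of these occur.
\end{proof}

\begin{lemma}\label{lem-six}
If $S \ge N$, then the polynomial $f(y)$ of (\ref{eqn-fsix}) vanishes on a
generating line of $\gf(Q)$ over $\gf(S)$.
\end{lemma}

\begin{proof}
Let $V$ be the set of roots of $f(y)$. It is a vector space over $\gf(S)$, and
$|V|=S^{d+1}$ because $f'(y)=1$. The map $\varphi(v)=v^S$ is a $\gf(S)$-linear
operator on $V$ with $m(\varphi)=0$. If $g(t) \in \gf(S)[t]$ is nonzero and has
degree at most $d$, then the equation $g(\varphi)(v)=0$ is a nonzero polynomial
equation of degree at most $S^d<|V|$ in $v$. Hence $m(t)$ is the minimal
polynomial of $\varphi$ on $V$. By Lemma \ref{lem-Singer}, $\varphi^N$ is the
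identity on $V$. That is, $V \subseteq \gf(Q)$.

Fix a nonzero $\mu \in V$. For each divisor $n<N$ of $N$, let
$$
V_n=V \cap \mu\,\gf(S^n).
$$
We claim that the subspace $V_n$ is proper. Suppose that $V_n=V$, and put
$\kappa=\varphi^n(\mu)/\mu$. Then $\varphi^n(v)=\kappa v$ for all $v \in V$.
Taking $v=\varphi(\mu)$, we find
$$
\kappa\varphi(\mu)=\varphi^{n+1}(\mu)=\varphi(\kappa\mu)=\kappa^S\varphi(\mu).
$$
So $\kappa \in \gf(S)$, and the minimal polynomial $m(t)$ divides $t^n-\kappa$.
Every quotient of two roots of $m(t)$ is then an $n$th root of unity. But $N$
is prime to $p$, so primitive $N$th roots of unity exist, and each of them is
such a quotient by Lemma \ref{lem-Singer}. This contradiction proves the claim.

There are fewer than $N \le S$ subspaces $V_n$, and each has at most $S^d$
elements. So some $v \in V$ lies in none of them. Then $\delta=v/\mu$ has degree
$N$ over $\gf(S)$, and $\mu(\delta+\lambda)=v+\lambda\mu \in V$ for every
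$\lambda \in \gf(S)$.
\end{proof}

We can now describe the first family of recurrences.

\begin{theorem}\label{thm-six}
Let $N=d^2+d+1$, $Q=S^N$ and $D=S^{d+1}$. Assume that $Q$ is large and
satisfies (\ref{eqn-size}). Then
$$
F(x)=x^{QD}+x^{QS+D-S}+x^{Q+D-1}-x^{D-1}-x^{D-S}-1 \in \gf(p)[x]
$$
has period at least $\exp(c_0Q/(2\log Q))$. It has an irreducible factor of
degree at least $c_0Q/\log Q$.
\end{theorem}

\begin{proof}
For the polynomial $f(y)$ of (\ref{eqn-fsix}), the definition (\ref{eqn-subst})
gives
$$
f_Q(x)=(x^{QD}-1)+x^{D-S}(x^{QS}-1)+x^{D-1}(x^Q-1)=F(x).
$$
Condition (\ref{eqn-size}) implies that $S \ge N$. Now apply Lemma
\ref{lem-six} and Theorem \ref{thm-main}.
\end{proof}

A suitable choice of $d$ and $S$ covers all large lengths.

\begin{corollary}\label{cor-six}
There is a constant $C=C(p)$ such that, for every large $r$,
$$
\log T_p(r,6) \ge r\exp\left(-C(\log r)^{2/3}\right).
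$$
The polynomial of weight six that gives this bound has an irreducible factor
whose degree is at least the right-hand side.
\end{corollary}

\begin{proof}
Let $M=\log_p r$, and let $d$ be the power of $p$ with
$M^{1/3}/p<d \le M^{1/3}$. Put
$$
K=N+d+1=d^2+2d+2, \qquad s=\lfloor M/K \rfloor, \qquad S=p^s.
$$
We have $d^2 \le K \le 5M^{2/3}$, so $s \ge M^{1/3}/5-1$. On the other hand,
$N\log Q \le 5M^{2/3}\log r$. Hence (\ref{eqn-size}) holds when $r$ is large.
The degree of the polynomial of Theorem \ref{thm-six} is $QD=p^{sK} \le r$.
Moreover, $s(d+1) \le 2M/d \le 2pM^{2/3}$, and so
$$
\log_p Q=sK-s(d+1) \ge M-K-2pM^{2/3} \ge M-(5+2p)M^{2/3}.
$$
The corollary now follows from Theorem \ref{thm-six}, since the factor
$c_0/(2\log Q)$ can be absorbed by increasing $C$.
\end{proof}

As $\log T_p(r,w)<r\log p$, Corollary \ref{cor-six} shows that the quotient in
(\ref{eqn-exponent}) tends to $1$ for every $w \ge 6$.

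\begin{example}
Let $p=2$ and $d=2$. Then $N=7$, and the polynomial of Theorem \ref{thm-six} is
$$
x^{S^{10}}+x^{S^8+S^3-S}+x^{S^7+S^3-1}+x^{S^3-1}+x^{S^3-S}+1.
$$
As $S$ runs over the powers of $2$, its degree is $r=S^{10}$ and its period is
$\exp(\Omega(r^{7/10}/\log r))$. For $d=4$ and $d=8$, the exponent $7/10$ is
replaced by $21/26$ and $73/82$.
\end{example}

\section{Recurrences with twelve terms from an iterated substitution}

The degree of the polynomial (\ref{eqn-fsix}) is exponential in $\sqrt N$. To
make the degree of $f(y)$ polynomial in $N$, we produce the generating line by
Lemma \ref{lem-Kummer} itself, applied over the smaller field $\gf(S)$.

\subsection{The construction}

In this subsection $E \ge 2^{11}$, and $k \ge 5$ is an integer. We put
\begin{equation}\label{eqn-param}
S=E^k, \qquad N=E-1, \qquad Q=S^N, \qquad D=SE+1,
\end{equation}
and take
\begin{equation}\label{eqn-ftwelve}
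f(y)=y(y^S-1)^E-y^E(y^S-1)=y^{D}-y^{S+E}+y^E-y.
\end{equation}
By (\ref{eqn-subst}),
\begin{equation}\label{eqn-Ftwelve}
\begin{split}
f_Q(x)={}&(x^{QSE}-1)(x^Q-1)-x^{D-S-E}(x^{QS}-1)(x^{QE}-1)\\
&+x^{D-E}(x^{QE}-1)-x^{D-1}(x^Q-1).
\end{split}
\end{equation}
This polynomial has weight at most $4+4+2+2=12$.

\begin{lemma}\label{lem-twelve}
The parameters of (\ref{eqn-param}) satisfy (\ref{eqn-size}), and the
polynomial $f(y)$ of (\ref{eqn-ftwelve}) vanishes on a generating line of
$\gf(Q)$ over $\gf(S)$.
\end{lemma}

\begin{proof}
The function $\sqrt z/\log z$ is increasing for $z \ge e^2$, and it exceeds $5$
at $z=2^{11}$. Hence
$$
\frac{\sqrt S}{\log S} \ge \frac{E^{5/2}}{5\log E} \ge E^2>N^2.
$$
Since $\log Q=N\log S$, this gives (\ref{eqn-size}).

Let $\omega$ be a generator of $\gf(E)^*$. It is an element of order $N$ in
$\gf(S)^*$. Apply Lemma \ref{lem-Kummer} with $S$ and $\omega$ in place of $Q$
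and $\beta$. It shows that the roots of $y^S-\omega y-1$ form a generating line
of $\gf(S^N)$ over $\gf(S)$. For each such root $v$ we have $v^S-1=\omega v$,
and therefore
$$
f(v)=v(\omega v)^E-v^E\omega v=(\omega^E-\omega)v^{E+1}=0. \qedhere
$$
\end{proof}

The smallest admissible value of $k$ gives the strongest bound of this paper.

\begin{theorem}\label{thm-twelve}
Let $k=5$, and let $E$ be a large power of $p$. Then the polynomial
(\ref{eqn-Ftwelve}) has weight at most $12$, degree
$$
r=E^{5(E-1)}(E^6+1),
$$
and period at least $\exp\left(r/(\log r)^7\right)$. It has an irreducible
factor of degree at least $r/(\log r)^7$.
\end{theorem}

\begin{proof}
We have $r=QD \le 2QE^6$ and $E\log E \le \log Q \le \log r$. Hence
$$
\frac{c_0Q}{2\log Q} \ge \frac{c_0r}{4E^6\log r}
\ge \frac{c_0(\log E)^6}{4}\cdot\frac{r}{(\log r)^7}.
$$
For large $E$ this is at least $r/(\log r)^7$. The theorem follows from Lemma
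\ref{lem-twelve} and Theorem \ref{thm-main}.
\end{proof}

The lengths in Theorem \ref{thm-twelve} are far apart. Letting $k$ vary fills
the gaps between them at some cost in the bound.

\begin{corollary}\label{cor-twelve}
There is a constant $C=C(p)$ such that, for every large $r$,
$$
\log T_p(r,12) \ge r\exp\left(-C\sqrt{\log r\log\log r}\right).
$$
\end{corollary}

\begin{proof}
Put $z=\sqrt{\log r/\log\log r}$, and let $E$ be the power of $p$ with
$z/p<E \le z$. Let $k$ be the largest integer with $2E^{kE+1} \le r$. For large
$r$ we have $E \ge 2^{11}$ and $k \ge 5$. The degree of (\ref{eqn-Ftwelve}) is
$$
QD=E^{k(E-1)}(E^{k+1}+1) \le 2E^{kE+1} \le r.
$$
By the maximality of $k$, we have $r<2E^{(k+1)E+1}=2QE^{E+k+1}$. Both
$(E+1)\log E$ and $k\log E \le (\log r)/E$ are
$O(\sqrt{\log r\log\log r})$. So
$$
Q \ge r\exp\left(-O\left(\sqrt{\log r\log\log r}\right)\right),
$$
and Lemma \ref{lem-twelve} and Theorem \ref{thm-main} complete the proof.
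\end{proof}

\begin{remark}
The polynomials of Theorems \ref{thm-six} and \ref{thm-twelve} are not
primitive. Indeed, the element $-c$ of Lemma \ref{lem-Kummer} is a root of
$f_Q(x)$ that lies in $\gf(Q)$, so $f_Q(x)$ is reducible. Some logarithmic loss
is also built into the argument. If $\beta$ has order $b>\sqrt Q$, then it has
degree $\log_p Q$ over $\gf(p)$. This forces $D \ge \log_p Q$, and hence
$b<r/\log_p Q$ for $r=QD$.
\end{remark}

\subsection{Open problems on sparse recurrences}

The following problems lie between our results and Golomb's conjectures.

\begin{open}
Is there a fixed $w$ such that $\log T_2(r,w)=\Omega(r)$ along an infinite
sequence of lengths $r$?
\end{open}

\begin{open}
Does (\ref{eqn-exponent}) hold for $p=2$ when $w=5$, or even when $w=3$?
\end{open}

\begin{open}
Are there fixed $w$ and $A$ such that $\log T_2(r,w) \ge r/(\log r)^A$ for all
large $r$?
\end{open}

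\section{Concluding remarks}

We have shown that restricting a linear recurrence to six terms does not change
the exponent in the growth rate of its largest possible period. In terms of
hardware, for every large $n$ there is a binary shift register with four
exclusive-or gates, length $n^{1+o(1)}$ and period at least $2^n$. With ten
gates, length $O(n(\log n)^7)$ suffices for infinitely many $n$.

The polynomials are given by closed formulas. Their periods are bounded without
factoring any integer of the form $p^r-1$ and without any unproved hypothesis.
Only the root of large order is obtained by averaging, and one need not know it
to run the register: the initial state $(0,\ldots,0,1)$ always yields a
sequence with the full period of the polynomial \cite[Chapter 8]{LN}.

\end{document}
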